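\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\da}{\Delta}
\newcommand{\ra}{\rightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\tmgn}{TM_{g,n}}
\newcommand{\xgn}{X_{g,n}}
\newcommand{\cdgn}{{\mathcal D}_{g,n}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\hocolim}{\mathbf{hocolim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tropical moduli spaces as homotopy colimits]
{A short proof of the homotopy colimit presentation
of moduli spaces of tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\tmgn$ be the moduli space of tropical curves of genus $g\geq 2$
with $n$ marked points. Kozlov proved that it is homotopy equivalent
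to a compact subspace $\xgn$, and that $\xgn$ is homeomorphic to a
homotopy colimit over a generalized simplicial complex $\da_g$, with
the base projection given by forgetting the marked points.

We give a short, self-contained proof of this theorem. A single
straight-line homotopy retracts $\tmgn$ onto $\xgn$. The simplices of
$\da_g$ are then realized as sets of length functions, after which the
homeomorphism is a tautological continuous bijection from a compact
space to a Hausdorff one.
\end{abstract}

\maketitle

\section{Tropical moduli spaces and Kozlov's theorem}

In tropical geometry the role of algebraic curves is played by metric
graphs. Their moduli spaces $\tmgn$ go back to Mikhalkin~\cite{mi},
and were studied as topological spaces by Kozlov \cite{K1,K2,K3}. The
curves in these papers, and in ours, carry no vertex weights. For the
rather different topology of the spaces with weights we refer
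to~\cite{CGP}.

The main structural result in genus $g\geq 2$ is
\cite[Theorem~3.7]{K3}. It presents a compact model $\xgn$ of $\tmgn$
as the homotopy colimit of a diagram of spaces $\da(G)^n/\aut(G,\pi)$,
indexed by stable graphs filtered by forests. The original argument,
which is the only one we know of, has five stages. One shrinks the
bridges \cite[Section~3]{K1}, equalizes the long edges
\cite[Theorem~2.6]{K3}, and rescales; each of the first two
deformations needs its own estimates for continuity. One then
identifies $X_{g,0}$ with the complex $\da_g$ \cite[Theorem~3.4]{K3},
and finally $\xgn$ with the homotopy colimit, both times by listing
the small perturbations of a point on either side and matching them.

Our proof has two stages, and uses none of these results. In
Section~\ref{sect:2} we replace the three deformations by the straight
line from a length function $\ell$ to the function
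\[r(\ell)=\frac{\ell}{\max(L,\tau)}.\]
Here $L$ is the length of the ambient edge of the underlying stable
graph, read as $\infty$ on bridges, and $\tau$ is the least length at
which the edges of that graph close up a cycle. The formula requires
no sorting of edges, and is visibly continuous even where edges
disappear. In Section~\ref{sect:3} we view a point of the homotopy
colimit as a length function together with $n$ points on a graph, that
is, as a tropical curve. By compactness, the inverse map never has to
be examined. The identification $X_{g,0}\cong\da_g$ is no longer a
preliminary step, but the case $n=0$.

The space $\xgn$, the complex and the diagram are Kozlov's. Our
homeomorphism and the end map of our retraction also agree with his;
the contribution here is the shorter proof. Letting the edges of a
forest have length zero is the device behind Outer space of Culler and
Vogtmann~\cite{CV}, and $\da_g$ is the quotient of the spine of
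reduced Outer space. The use of edge lengths in $[0,1]$ as coordinates
on a spine is familiar from its cubical structure, see Hatcher and
Vogtmann~\cite{HV}. Lemma~\ref{lm:cones} below is standard in tropical
geometry, cf.\ \cite{BMV,Cap}; we prove it because \cite{K1} defines
the topology by neighborhoods rather than by gluing cones.

\section{A straight-line deformation retraction} \label{sect:2}

We fix $g\geq 2$ and $n\geq 0$. Graphs are finite, connected and of
genus (first Betti number) $g$; loops and multiple edges are allowed.
We write $\da(G)$ for the CW complex of a graph $G$, with every edge
parametrized by $[0,1]$. Isomorphisms act linearly on the edges, and
may flip loops.

A set of edges is a {\it forest} if it contains no cycle. Shrinking
each component of a forest $F$ to a point gives a graph $G/F$ with
edge set $E(G)\sm F$, and a map $\psi_F:\da(G)\ra\da(G/F)$. A set
$S\supseteq F$ is a forest in $G$ if and only if $S\sm F$ is a forest
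in $G/F$. An edge outside $F$ is a bridge of $G$ if and only if it is
a bridge of~$G/F$.

Two facts from general topology will be used. A continuous surjection
from a compact space to a Hausdorff space is a quotient map, hence a
homeomorphism if it is injective. The product of a quotient map with
the identity of a locally compact Hausdorff space is a quotient map
\cite[Proposition~A.17]{Hat}.

\subsection{Tropical curves and length functions} $\,$

\nin A {\it type} is a graph $H$ with marks $1,\dots,n$ placed on its
vertices, so that at each vertex the valency plus the number of marks
is at least~$3$. A type has at most $2g-2+n$ vertices, so there are
finitely many up to isomorphism. Shrinking a forest in a type gives a
type. We recall the definition from \cite[Section~3]{K1} and
\cite[Section~2]{K2}.

\begin{df}
The points of $\tmgn$, called {\bf tropical curves}, are the
isomorphism classes $x=[H,\ell]$, where $H$ is a type and
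$\ell:E(H)\ra(0,\infty)$. For $0<2\eps<\min\ell$, let $N_\eps(x)$
consist of the curves whose edges shorter than $\eps$ form a forest,
the shrinking of which yields a curve $[H,\ell']$ with
$\|\ell'-\ell\|_\infty<\eps$. A set is {\bf open} if, along with each
of its points $x$, it contains some $N_\eps(x)$.
\end{df}

The sets $N_\eps(x)$ are open: a curve $y\in N_\eps(x)$ has no edge of
length exactly $\eps$, and all the inequalities are strict, so
$N_\delta(y)\subseteq N_\eps(x)$ for small~$\delta$.

It is convenient to allow edges of length zero. For any graph $H$
consider the convex, locally compact cone
\[C(H):=\{\ell:E(H)\ra[0,\infty)\,\mid\,
\text{every cycle of $H$ has positive length}\}.\]
The zero set $F$ of $\ell\in C(H)$ is a forest. When $H$ is a type, we
let $[H,\ell]$ denote the curve $[H/F,\ell|_{E(H)\sm F}]$.

\begin{lm} \label{lm:cones}
The space $\tmgn$ is Hausdorff. The map $q:\coprod_H C(H)\ra\tmgn$,
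$\ell\mapsto[H,\ell]$, where $H$ runs over the types up to
isomorphism, is a quotient map.
\end{lm}

\pr If $N_\eps(x)$ meets $N_\eps(y)$, then some isomorphism between
the types of $x$ and $y$ changes the lengths by less than $2\eps$.
There are finitely many isomorphisms, so this happens for all small
$\eps$ only if $x=y$.

By definition, $N_\eps(x)$ is the image under $q$ of the union of the
open $\eps$-balls around the points of the finite nonempty set
$q^{-1}(x)$. Hence $U\subseteq\tmgn$ is open if and only if
$q^{-1}(U)$ is open. \qed

\subsection{Marked points on stable graphs} $\,$

\nin An unmarked graph $G$ is {\it stable} if it has no bridges and
all its valencies are at least~$3$. Shrinking a forest preserves
stability. Given a stable graph $G$, a function $\ell\in C(G)$ with
zero set $F$, and $p\in\da(G)^n$, we obtain a tropical curve
$[G,\ell,p]$ by shrinking $F$ and making each $\psi_F(p_i)$ a vertex
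with mark $i$. The length of a subdivided edge is shared
proportionally among its pieces.

For positive $\ell$, erasing the vertices of valency $2$ recovers the
triple. Thus, for positive $\ell$ and~$\ell'$,
\begin{equation} \label{eq:iso}
[G,\ell,p]=[G',\ell',p']\ \Longleftrightarrow\
\text{an isomorphism $G\ra G'$ takes $(\ell,p)$ to $(\ell',p')$.}
\end{equation}

\begin{df}[\cite{K3}]
The subspace $\xgn\subseteq\tmgn$ consists of the curves $[G,\ell,p]$
such that $G$ is stable, $0<\ell\leq 1$, and the set of edges
$\{\ell<1\}$ is a forest. The {\bf forgetful map}
$\lambda:\xgn\ra X_{g,0}$ takes $[G,\ell,p]$ to $[G,\ell]$.
\end{df}

Since $G$ has a cycle, the longest edges automatically have
length~$1$. For an edge $f$ of a subdivision of $G$, we write $\bar f$
for the edge of $G$ of which it is a piece.

\begin{lm} \label{lm:marks}
For a stable graph $G$, the map $C(G)\times\da(G)^n\ra\tmgn$,
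$(\ell,p)\mapsto[G,\ell,p]$, is continuous.
\end{lm}

\pr There are finitely many combinatorial ways to subdivide $G$ by $n$
new vertices marked $1,\dots,n$, and each gives a type $H$. Let $P_H$
be the polytope of all $s:E(H)\ra[0,1]$ whose sum over the pieces of
each edge of $G$ is~$1$. Reading $s$ as the relative lengths of the
pieces gives a point $p(s)\in\da(G)^n$, and
\[[G,\ell,p(s)]=[H,\ f\mapsto s(f)\,\ell(\bar f)].\]
By Lemma~\ref{lm:cones} this is continuous in $(\ell,s)$. The map
$\coprod_H P_H\ra\da(G)^n$ is a continuous surjection of compact
Hausdorff spaces, so its product with the identity of $C(G)$ is a
quotient map. The claim follows. \qed

\subsection{The retraction of $\tmgn$ onto $\xgn$} $\,$

\nin Let $H$ be a type. Shrinking its bridges leaves a bridgeless
graph of genus at least $2$, which is a subdivision of a unique stable
graph $G$. We call $G$ the {\it core} of $H$. As sets of edges, the
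cycles of $H$ are exactly the subdivided cycles of~$G$.

For $\ell\in C(H)$ we define $L\in C(G)$ and a number $\tau>0$ by
\[L(e):=\sum_{\bar f=e}\ell(f),\qquad
\tau:=\min_Z\,\max_{e\in Z}L(e),\]
where $Z$ runs over the cycles of $G$. Equivalently, for all $a>0$,
\begin{equation} \label{eq:tau}
\{L<a\}\text{ is a forest}\ \Longleftrightarrow\ a\leq\tau.
\end{equation}
Now set $r(\ell)(f):=0$ if $f$ is a bridge of $H$, and otherwise
\begin{equation} \label{eq:r}
r(\ell)(f):=\frac{\ell(f)}{\max(L(\bar f),\tau)}.
\end{equation}
No cycle contains a bridge, so $r$ is a continuous map from $C(H)$ to
itself. For example, for two vertices joined by three edges of lengths
$a\leq b\leq c$ we have $\tau=b$ and $r(a,b,c)=(a/b,1,1)$.

\begin{thm} \label{thm:retr}
The formula
\begin{equation} \label{eq:phi}
\Phi([H,\ell],t):=[H,\,(1-t)\,\ell+t\,r(\ell)],\qquad 0\leq t\leq 1,
\end{equation}
defines a strong deformation retraction of $\tmgn$ onto $\xgn$.
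\end{thm}

\pr The map $r$ commutes with isomorphisms, so \eqref{eq:phi}, applied
to positive $\ell$, defines a function $\Phi$. We claim that
\eqref{eq:phi} then holds for every $\ell\in C(H)$. Let $F$ be the
zero set of $\ell$. Since $r(\ell)$ vanishes on $F$, it suffices to
see that its other values do not change when $H$ is replaced by~$H/F$.

The bridges outside $F$ stay the same. Shrinking them in $H/F$ gives a
subdivision of the stable graph $G/\{L=0\}$, which is therefore the
new core, and its edges keep their lengths $L$. For $a>0$ the set
$\{L<a\}$ contains $\{L=0\}$, so it is a forest in the old core if and
only if it gives a forest in the new one. By \eqref{eq:tau}, the
number $\tau$ stays the same too, and the claim is proved. It shows
that $\Phi\circ(q\times\mathrm{id}_{[0,1]})$ is continuous. Since
$q\times\mathrm{id}_{[0,1]}$ is a quotient map, $\Phi$ is continuous.

Now let $\ell$ be positive. The function $r(\ell)$ vanishes exactly on
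the bridges, and gives the edges of the core the lengths
$\min(L/\tau,1)$. Those shorter than $1$ form the forest
$\{L<\tau\}$, so $[H,r(\ell)]\in\xgn$. If $[H,\ell]$ already lies in
$\xgn$, then $H$ has no bridges, $L\leq 1$, and $\tau=1$ by
\eqref{eq:tau}. Hence $r(\ell)=\ell$, and the point does not move.
\qed

\section{The homotopy colimit as a space of curves} \label{sect:3}

We recall the complex and the diagram from \cite[Section~3]{K3}, in
coordinates suited to our purpose, and then prove the theorem.

\subsection{Simplices as sets of length functions} $\,$

\begin{df}
A stable graph {\bf filtered by forests} is a pair $(G,\pi)$, where
$G$ is stable and $\pi=(E_1,\dots,E_m)$ is an ordered partition of
$E(G)$ into nonempty blocks, with $E_1\cup\dots\cup E_{m-1}$ a forest.
Isomorphisms must take the $i$-th block to the $i$-th block. The
complex $\da_g$ has one $(m-1)$-simplex for each isomorphism class of
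such pairs. The facets of this simplex are obtained by shrinking
$E_1$, or by merging two consecutive blocks.
\end{df}

We realize the simplex indexed by $(G,\pi)$ as
\[\sigma=\{\ell\in C(G)\,\mid\,\ell\text{ is constant on blocks, }
0\leq\ell(E_1)\leq\dots\leq\ell(E_m)=1\}.\]
Its facets $\ell(E_1)=0$ and $\ell(E_i)=\ell(E_{i+1})$ are literally
the simplices of the shrunk and of the merged pairs, so these sets are
glued as the definition prescribes. The relative interior
$\sigma^\circ$ consists of the positive functions with maximum $1$
whose level sets, in increasing order, are $E_1,\dots,E_m$.

The vertices of $\sigma$ are indexed by the graphs
$G/(E_1\cup\dots\cup E_{i-1})$, which have different numbers of edges.
Therefore distinct faces of $\sigma$ are distinct simplices of
$\da_g$, and the order complex of the face poset of $\da_g$ is its
barycentric subdivision. A chain $c=(\sigma_0>\dots>\sigma_k)$ thus
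gives a simplex $|c|\subseteq\sigma_0$, and the relative interiors of
the simplices $|c|$ with $\sigma_0=\sigma$ partition~$\sigma^\circ$.

\subsection{The diagram and its homotopy colimit} $\,$

\nin For the simplex $\sigma$ indexed by $(G,\pi)$ we put
\[\cdgn(\sigma):=\da(G)^n/\aut(G,\pi),\]
where the group acts diagonally. A face $\sigma'$ of $\sigma$ is
indexed by a pair $(G/F,\pi')$, in which $F$ and the blocks of $\pi'$
are unions of blocks of $\pi$. Every automorphism of $(G,\pi)$
therefore induces one of $(G/F,\pi')$, and $\psi_F^n$ induces a map
\[\cdgn(\sigma\geq\sigma'):\cdgn(\sigma)\ra\cdgn(\sigma').\]
The choice of representatives is immaterial, since two isomorphisms
between the same pairs differ by an automorphism. Shrinking maps
compose, so $\cdgn$ is a functor on the face poset of~$\da_g$.

\begin{df}
The {\bf homotopy colimit} $\hocolim\cdgn$ is the quotient of the
disjoint union of the spaces $|c|\times\cdgn(\sigma_0)$, over all
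chains $c=(\sigma_0>\dots>\sigma_k)$, by the following relations. If
$c'$ is a subchain of $c$ with largest element $\sigma'$, and
$\ell\in|c'|$, then
\begin{equation} \label{eq:glue}
|c|\times\cdgn(\sigma_0)\ni(\ell,z)\ \sim\
(\ell,\cdgn(\sigma_0\geq\sigma')(z))\in|c'|\times\cdgn(\sigma').
\end{equation}
The {\bf base projection} $\beta:\hocolim\cdgn\ra\da_g$ takes
$(\ell,z)$ to~$\ell$.
\end{df}

There are finitely many chains, so this space is compact. For $n=0$
all the spaces of the diagram are points, and the homotopy colimit
is~$\da_g$.

\subsection{The main theorem} $\,$

\begin{thm}[{Kozlov \cite[Theorem~3.7]{K3}}] \label{thm:main}
For all $g\geq 2$ and $n\geq 0$, the map
\[h_n:\hocolim\cdgn\ra\xgn,\qquad(\ell,[p])\mapsto[G,\ell,p],\]
is a homeomorphism. Under the identification $h_0:\da_g\cong X_{g,0}$,
the forgetful map is the base projection:
$\lambda\circ h_n=h_0\circ\beta$. The moduli space $\tmgn$ is homotopy
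equivalent to $\hocolim\cdgn$.
\end{thm}

\pr Let $(G,\pi)$ index $\sigma$, and let $\ell\in\sigma$. The set
$\{\ell<1\}$ misses the last block of $\pi$, so it is a forest, and
$[G,\ell,p]\in\xgn$. The group $\aut(G,\pi)$ fixes $\ell$, so by
Lemma~\ref{lm:marks} our formula gives a continuous map
$\sigma\times\cdgn(\sigma)\ra\xgn$. These maps respect
\eqref{eq:glue}, because passing to a face containing $\ell$ shrinks
only edges of length zero. Hence $h_n$ is well defined and continuous.

Using \eqref{eq:glue}, we can represent any point of the homotopy
colimit by a pair $(\ell,z)$ with $\ell$ in the relative interior of
$|c|$. Then $\ell$ determines $c$ and lies in $\sigma_0^\circ$. So we
have maps of sets
\[\coprod_\sigma\sigma^\circ\times\cdgn(\sigma)\longrightarrow
\hocolim\cdgn\stackrel{h_n}{\longrightarrow}\xgn,\]
the first of which is surjective.

The composite is bijective. Indeed, by \eqref{eq:iso} a point of
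$\xgn$ is an isomorphism class of triples $(G,\ell,p)$ with $\ell$
positive. Sorting the edges by length gives a filtration by forests
$\pi$, and with it the unique possible simplex $\sigma$ and point
$\ell\in\sigma^\circ$. The tuple $p$ is then determined exactly up to
the automorphisms of $G$ which preserve $\ell$, and these form the
group $\aut(G,\pi)$.

Thus $h_n$ is a continuous bijection from a compact space to a
Hausdorff space, and so it is a homeomorphism. Both $\lambda\circ h_n$
and $h_0\circ\beta$ take $(\ell,[p])$ to $[G,\ell]$. The last
assertion follows from Theorem~\ref{thm:retr}. \qed

\begin{rem}
In \cite{K3} the neighborhoods of a bridgeless curve are also
described on its stable graph: one shrinks the edges shorter than
$\eps$, and asks for an isomorphism matching the lengths and the
positions of the marks up to $\eps$. This gives the same topology on
$\xgn$. Indeed, to show that $h_n$ is a homeomorphism we needed only
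the Hausdorff property and Lemma~\ref{lm:marks}. For these
neighborhoods the former follows from the finiteness argument of
Lemma~\ref{lm:cones}, and the latter from the continuity of the
maps~$\psi_F$.
\end{rem}

\section{Concluding remarks}

Neither $\Phi$ nor $h_n$ refers to the numbering of the marks. The
homotopy colimit is therefore embedded in $\tmgn$ as a strong
deformation retract equivariantly with respect to the symmetric group
permuting them.

The range $g\geq 2$ is the one announced in \cite{K3}, and it cannot
be enlarged with the same diagram. We used it to obtain the core,
since a circle has no distinguished vertex. If one takes $\da_1$ to be
the point indexed by a single loop, the homotopy colimit is the
quotient of $(S^1)^n$ by simultaneous reflection. By \cite{K1}, this
has the homotopy type of $TM_{1,n+1}$. For $n=2$ it is a $2$-sphere,
whereas $TM_{1,2}$ is contractible.

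\end{document}
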